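# RANDOM ORDERINGS OF FINITE GRAPHS AND HYPERGRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every graph with at most $n$ vertices is given a random ordering, consistently with isomorphisms and with passage to induced subgraphs. We show that the greatest possible total variation distance from uniformity, on a graph with $k\ge3$ vertices, is of order $\min(1,k^{3/2}/n)$. This answers, for graphs, a question of Angel, Kechris and Lyons. For hypergraphs we prove the lower bounds which they conjectured and improve their upper bound.

*MSC subject classifications:* Primary 60C05; Secondary 60G09, 05C65.

*Keywords and phrases:* consistent random orderings, finite exchangeability, Hellinger distance, random matchings.

## 1. Introduction

Angel, Kechris and Lyons (2014) proved that the only consistent way to order the vertices of all finite graphs at random is to order them uniformly. They asked (their Question 1.3) how far from uniform a consistent ordering can be if it is defined only on the graphs, or hypergraphs, with at most $n$ vertices. We answer this for graphs, up to an absolute constant factor (Theorem 3.1). Our starting point is the method of Jacka and Warren (2007), who analyse an invariant ordering of the integers through the proportion of an exchangeable family lying below each point. Section 3 develops a finite version of this method with sharp error terms. Section 4 treats $r$-uniform hypergraphs. There we confirm two conjectured lower bounds and reduce the known upper bound by a power of $n$ (Theorem 4.1), but for $r\geq3$ our bounds do not meet.

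## 2. Preliminaries

Hypergraphs are finite and $r$-uniform for some fixed $r\ge2$, graphs being the case $r=2$. An ordering $\lhd$ of a hypergraph is a strict total ordering of its vertices. We write $\lambda$ for the uniform law on the orderings of any finite set.

**Definition 2.1.** Let $\mathcal K$ be a class of hypergraphs closed under isomorphism and under taking induced subhypergraphs. A *consistent ordering* of $\mathcal K$ assigns to each $G\in\mathcal K$ a law $\mu_G$ on its orderings, in such a way that every isomorphism of $H$ onto an induced subhypergraph of $G$ pulls $\mu_G$ back to $\mu_H$.

Under $\mu_G$, the law of the ordering of a vertex set $U$ is therefore invariant under every automorphism of $G[U]$, whether or not it extends to $G$. In particular, a set containing no edge is ordered uniformly.

We use the total variation and Hellinger distances
$$
d(\mu,\nu)=\tfrac12\sum_\sigma|\mu(\sigma)-\nu(\sigma)|,\qquad
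h(\mu,\nu)=\Big(\sum_\sigma\big(\sqrt{\mu(\sigma)}-\sqrt{\nu(\sigma)}\big)^2\Big)^{1/2}.
$$
They satisfy $d\le h$, and neither increases when the orderings are restricted to a subset.

Let $\Delta_r(n,k)$ be the supremum of $d(\mu_H,\lambda)$ over all consistent orderings of the hypergraphs with at most $n$ vertices, and all $H$ with $k$ vertices. Define $\Delta^*_r(D,k)$ in the same way for the class of hypergraphs with maximum degree at most $D$. The question is to determine the size of $\Delta_r(n,k)$.

Angel, Kechris and Lyons (2014, Theorems 1.2, 3.1 and 3.2) showed that
$$
\Delta_r(n,k)\le C(k,r)\sqrt{\frac{\log n}{n^{r-1}}},\qquad
\Delta_2(n,k)\ge\frac cn,\qquad \Delta_2^*(D,k)\ge \frac cD, \tag{2.1}
$$
the lower bounds holding for $k\ge3$. In their Remark 3.5 they conjectured, with the support of simulations, that $\Delta_r(n,k)\ge c(r)/n^{r-1}$ and $\Delta_r^*(D,k)\ge c(r)/D$ for $k>r$. We know of no later improvement of (2.1).

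The uniqueness theorem itself has been extended to many other classes by Balister, Bollobás and Janson (2015) and by Jahel and Tsankov (2022). The first of these papers is the closer to ours. It replaces each vertex by infinitely many twins and applies de Finetti's theorem to the resulting ranks. We use the same replacement, with only finitely many twins available.

All our lower bounds for consistent orderings come from one example. It uses a special case of the distribution of Shearer (1985), whose existence we prove for completeness. A *matching* is a set of disjoint edges.

**Lemma 2.2.** *Let $G$ have maximum degree at most $D$ and put $\beta=2^{-r}/D$. There is a random matching $\mathcal M$ in $G$, unique in law, such that $\mathbb P(M\subseteq\mathcal M)=\beta^{|M|}$ for every matching $M$.*

*Proof.* For $U\subseteq V(G)$, let $z(U)$ be the sum of $(-\beta)^{|M|}$ over the matchings in $G[U]$. If $v\in U$ then
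$$
z(U)=z(U\setminus\{v\})-\beta\sum_{e:\ v\in e\subseteq U}z(U\setminus e).
$$
It follows by induction on $|U|$ that $z(U)\ge\frac12z(U\setminus\{v\})>0$, because the inductive hypothesis gives $z(U\setminus e)\le2^{r-1}z(U\setminus\{v\})$. Give each matching $M$ the positive mass
$$
\beta^{|M|}\,z\Big(V(G)\setminus\bigcup M\Big)=\sum_{M'\supseteq M}(-1)^{|M'\setminus M|}\beta^{|M'|},
$$
where $M'$ ranges over matchings. By inclusion–exclusion, these are the only masses with the required inclusion probabilities. The case $M=\emptyset$ shows that they sum to one. ∎

Now fix an exchangeable law $\gamma$ on $[0,1]^r$ under which any $r-1$ coordinates are independent and uniform. Such laws already appear in the remark of Angel, Kechris and Lyons cited above. Given $\mathcal M$, assign positions with joint law $\gamma$ to the vertices of each edge of $\mathcal M$, and a uniform position to every other vertex, all these choices being independent. Order the vertices by position, breaking ties uniformly at random. We call this the *matching ordering* associated with $\gamma$.

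It is consistent on the class of hypergraphs with maximum degree at most $D$. Indeed, by the uniqueness in Lemma 2.2, the edges of $\mathcal M$ contained in a set $U$ have the law prescribed for $G[U]$. Any other edge of $\mathcal M$ meets $U$ in at most $r-1$ vertices, and these receive independent uniform positions.

For graphs we take $\gamma$ to be uniform on the diagonal, so that matched vertices are glued together. There is an analogy with the inverse of a riffle shuffle with $a$ packets, in which any two cards are tied with probability $1/a$. Bayer and Diaconis (1992) found that such a shuffle mixes $k$ cards once $a$ is large compared with $k^{3/2}$. We shall find the same scale for the matching ordering, and show that no consistent ordering can do better.

## 3. Ordering graphs

In this section $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

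**Theorem 3.1.** *For all $3\le k\le n$,*
$$
c\min\Big(1,\frac{k^{3/2}}n\Big)\le\Delta_2(n,k)\le C\min\Big(1,\frac{k^{3/2}}n\Big). \tag{3.1}
$$
*The same bounds, with $D$ in place of $n$, hold for $\Delta_2^*(D,k)$ whenever $D\ge2$ and $k\ge3$. Moreover, for every consistent ordering of the graphs with at most $n$ vertices, and every $H$ with $k$ vertices,*
$$
h(\mu_H,\lambda)\le Ck^{3/2}/n. \tag{3.2}
$$

Thus consistency up to size $n$ forces asymptotic uniformity on all graphs of size $k$ exactly when $k=o(n^{2/3})$.

We need some notation. To *blow up* a vertex is to replace it by a set of twins, each having the adjacencies of the original vertex, with no edge containing two of the twins. For a vertex set $B$, let $T_B$ be the uniform probability measure on $B$. The quantity $T_B\{y:y\lhd x\}$ is the finite counterpart of the position which Jacka and Warren attach to $x$.

For an interval $J$ of $\lhd$ and signed measures $\nu_1,\dots,\nu_s$ on the vertices, put
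$$
\Lambda_J(\nu_1,\dots,\nu_s)=\sum_{\substack{x_1\lhd\cdots\lhd x_s\\ x_1,\dots,x_s\in J}}\nu_1(x_1)\cdots\nu_s(x_s).
$$
If $\nu$ and $\nu'$ have disjoint supports then
$$
\Lambda_J(\nu,\nu')=\tfrac12\nu(J)\nu'(J)+\tfrac12[\nu,\nu']_J,
\quad\text{where}\quad
[\nu,\nu']_J=\Lambda_J(\nu,\nu')-\Lambda_J(\nu',\nu). \tag{3.3}
$$

Two lemmas drive the upper bound. The first, which is routine, says that positions measured against two different sets nearly agree.

**Lemma 3.2.** *Let $B,B',I$ be disjoint sets with $|B|=|B'|=m$ and $|I|=q-1$, where $1\le q\le m$. Order their union uniformly, so that $I$ cuts it into $q$ cells. If $J$ is the union of $\ell$ consecutive cells, whose indices are fixed in advance, then for every $p\ge1$*
$$
\|T_B(J)\|_p\le C_p\frac\ell q,\qquad
\Big\|\max_{J'\subseteq J}|T_B(J')-T_{B'}(J')|\Big\|_p\le C_p\sqrt{\frac{\ell}{qm}},
$$
*where $J'$ ranges over intervals.*

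*Proof.* Generate the ordering from independent uniform points of $[0,1]$. The length of a cell exceeds $x\in(0,1)$ with probability $(1-x)^{q-1}$, so the length of $J$ has $L^p$ norm at most $C_p\ell/q$. Given the points of $I$, the variable $mT_B(J)$ is binomial. A binomial variable with mean $a$ has $L^p$ norm at most $C_p(1+a)$, and the first bound follows.

For the second, pair $B=\{b_i\}$ with $B'=\{b_i'\}$. Exchanging the positions within pairs according to independent fair signs $\varepsilon_i$ preserves the law. So we may replace $m(T_B-T_{B'})$ by $\sum_i\varepsilon_i\delta_{b_i}-\sum_i\varepsilon_i\delta_{b_i'}$. Given the positions, each of these two sums, read from left to right across $J$, is a simple random walk. The numbers of steps are $mT_B(J)$ and $mT_{B'}(J)$. The range of a simple random walk of $a$ steps has $L^p$ norm at most $C_p\sqrt a$, so the second bound follows from the first. ∎

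The second lemma says that a small set of vertices carries little information about an antisymmetric statistic. From now on we fix a consistent ordering of the graphs with at most $n$ vertices.

**Lemma 3.3.** *Let the vertex set of $G$ be the disjoint union of $K,B,B'$ and $U$. Suppose that the vertices of $K$ are isolated, that $B$ and $B'$ are independent sets of equal size, and that either all or none of the pairs between $B$ and $B'$ are edges. Let $\iota$ be an involution of $K\cup B\cup B'$ which exchanges $B$ with $B'$ and fixes $K$ pointwise.*

*Let $Y$ be a real function of the ordering of $K\cup B\cup B'$ which changes sign under $\iota$, and let $\mathcal F$ be generated by the ordering of $K\cup U$. If $N$ is a positive integer with $|K\cup B\cup B'|+2N|U|\le n$, then under $\mu_G$*
$$
\mathbb E\big[\mathbb E[Y\mid\mathcal F]^2\big]\le\frac1N\,\mathbb E[Y^2].
$$

*Proof.* Form a new graph from $G[K\cup B\cup B']$ and copies $U_1,\dots,U_{2N}$ of $G[U]$, with no edges between different copies. For $i\le N$, join the copy in $U_i$ of $u\in U$ to $x\in B\cup B'$ when $u$ is adjacent to $x$, and put $\varepsilon_i=1$. For $i>N$, join it to $x$ when $u$ is adjacent to $\iota(x)$, and put $\varepsilon_i=-1$. This graph has at most $n$ vertices, so it carries a random ordering.

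Regard $y=\mathbb E[Y\mid\mathcal F]$ as a function of the ordering of $K\cup U$. Let $y_i$ be the same function of the ordering of $K\cup U_i$. Each set $K\cup B\cup B'\cup U_i$ induces a copy of $G$, the isomorphism acting as $\iota$ on $K\cup B\cup B'$ when $i>N$. Hence
$$
\mathbb E[Yy_i]=\varepsilon_i\mathbb E[y^2].
$$
In the subgraph induced by $K\cup U_1\cup\dots\cup U_{2N}$, however, the copies may be permuted arbitrarily. So the $y_i$ are exchangeable. Since $\sum_i\varepsilon_i=0$,
$$
\mathbb E\Big[\Big(\sum_i\varepsilon_iy_i\Big)^2\Big]=2N\big(\mathbb E[y_1^2]-\mathbb E[y_1y_2]\big)\le4N\,\mathbb E[y^2].
$$
Therefore
$$
2N\|y\|_2^2=\mathbb E\Big[Y\sum_i\varepsilon_iy_i\Big]\le2\sqrt N\,\|Y\|_2\|y\|_2,
$$
which is the assertion. ∎

Together the lemmas control the effect of isolating one vertex. Let $H^u$ be the graph obtained from $H$ by deleting all edges at $u$.

**Proposition 3.4.** *There is an absolute constant $C_0$ such that, if $H$ has $k$ vertices and $n\ge C_0k^{3/2}$, then for every vertex $u$*
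$$
h(\mu_H,\mu_{H^u})\le Ck/n.
$$

*Proof.* Adding isolated vertices to $H$ cannot decrease the left-hand side. So, at the cost of multiplying $k$ by a bounded factor, we may assume that $k\ge24$ and that at least half the vertices are isolated. Put $m=\lfloor n/20\rfloor$. Taking $C_0$ large ensures that $m\ge k^{3/2}$.

*Step 1: a window around $u$.* For each $i\in\{1,\dots,k\}$, choose six consecutive places which include all those of $i-2,\dots,i+2$ that exist. Call them the window of any ordering in which $u$ occupies place $i$. An ordering of $H$ is then specified by:

- the sequence $(a_1,\dots,a_6)$ of vertices in the window, with $a_b=u$ say;
- the ordering $\pi$ of the set $S$ of remaining vertices;
- the index $j$ of the gap of $\pi$ into which the window is inserted.

If $b\le2$ then $j$ must be the first gap, and if $b\ge5$ it must be the last. Call $j$ *admissible* if it obeys this restriction.

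There are at most $6k^5$ sequences $(a_1,\dots,a_6)$. We fix one, and show that the corresponding orderings contribute at most
$$
Ck^{-3}n^{-2} \tag{3.4}
$$
to $h(\mu_H,\mu_{H^u})^2$. This will prove the proposition.

Blow up each $a_i$ to a set $B_i$ of size $m$, and add two sets $W$ and $R$, each consisting of $m$ isolated vertices. The resulting graph has at most $8m+k\le n$ vertices, and we work with its random ordering. Write $T_i=T_{B_i}$ and $\rho=T_R$. Let $\mathcal F$ be generated by the ordering of $S\cup R$, and let $J_j$ be the $j$th gap of $S$. Put
$$
P_j=\mathbb E\big[\Lambda_{J_j}(T_1,\dots,T_6)\mid\mathcal F\big],
$$
and define $P_j'$ likewise, with $T_W$ in place of $T_b$.

The set $S$ together with one vertex from each $B_i$ induces $H$. It induces $H^u$ if $W$ is used in place of $B_b$. So the ordering specified by $\pi$ and $j$ has probability $\mathbb E[1_\pi P_j]$ under $\mu_H$, and $\mathbb E[1_\pi P_j']$ under $\mu_{H^u}$. Here $1_\pi$ indicates that $S$ is ordered according to $\pi$. By the Cauchy–Schwarz inequality, the contribution to be estimated is at most
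$$
\sum_{j\text{ admissible}}\mathbb E\Big[\Big(\sqrt{P_j}-\sqrt{P_j'}\Big)^2\Big]. \tag{3.5}
$$

*Step 2: short gaps.* For an interval $J$ put
$$
\delta(J)=\frac1m+\max_T\ \max_{J'\subseteq J}|T(J')-\rho(J')|,
$$
where $T$ ranges over $T_1,\dots,T_6,T_W$ and $J'$ over intervals.

Let $I$ be the set of isolated vertices of $H$ which lie in $S$. It cuts the ordering into between $k/4$ and $k$ cells, and each gap $J_j$ lies in a cell. The sets $B_i\cup R\cup I$ and $W\cup R\cup I$ contain no edges. Lemma 3.2 therefore gives, for each cell $Q$,
$$
\|\rho(Q)\|_p\le\frac{C_p}k,\qquad \|\delta(Q)\|_p\le\frac{C_p}{\sqrt{km}}. \tag{3.6}
$$

Write $\ell_j=\rho(J_j)$, which is $\mathcal F$-measurable. Write also $\delta_j=\delta(J_j)$ and $\bar\delta_j=\mathbb E[\delta_j^6\mid\mathcal F]^{1/6}$. We have
$$
(\ell_j/6-\delta_j)_+^6\le\Lambda_{J_j}(T_1,\dots,T_6)\le(\ell_j+\delta_j)^6. \tag{3.7}
$$
For the lower bound, cut $J_j$ into six consecutive intervals, each of $\rho$-measure at least $\ell_j/6-1/m$. The same bounds hold with $T_W$ in place of $T_b$.

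Call the gap *short* if $\ell_j\le24\bar\delta_j$, and *long* otherwise. For a short gap, $P_j+P_j'\le C\bar\delta_j^6$. So the short gaps contribute to (3.5) at most
$$
C\sum_j\mathbb E[\delta_j^6]\le Ck\Big(\sum_Q\mathbb E[\delta(Q)^{12}]\Big)^{1/2}\le\frac{Ck^{3/2}}{(km)^3}.
$$
Since $m\ge k^{3/2}$, this is within (3.4).

For a long gap, the conditional Markov inequality and (3.7) give $P_j\ge c\ell_j^6$. Hence
$$
\Big(\sqrt{P_j}-\sqrt{P_j'}\Big)^2\le C\ell_j^{-6}(P_j-P_j')^2. \tag{3.8}
$$

*Step 3: expanding the difference.* Put $Z_b=T_b-T_W$, and $Z_i=T_i-\rho$ for $i\ne b$. By multilinearity,
$$
P_j-P_j'=\sum_{A:\ b\in A\subseteq\{1,\dots,6\}}\mathbb E[\Lambda^A_j\mid\mathcal F],
$$
where $\Lambda_j^A$ is $\Lambda_{J_j}$ with $i$th argument $Z_i$ for $i\in A$, and $\rho$ otherwise.

Each $Z_i$ has total variation at most $2(\ell_j+\delta_j)$ on $J_j$. It gives every subinterval of $J_j$ a mass of absolute value at most $2\delta_j$. Suppose that $A$ contains two non-consecutive indices. Once the other four variables are fixed, these two range independently over intervals. So
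$$
|\Lambda_j^A|\le C\delta_j^2(\ell_j+\delta_j)^4. \tag{3.9}
$$

The remaining sets are $A=\{b\}$ and $A=\{b,b'\}$, where $b'=b\pm1$. For such a set put $e=6-|A|$. Let $x=(x_1,\dots,x_e)\in R^e$ list the variables integrated against $\rho$, so that $x_1\lhd\cdots\lhd x_e$. The variables indexed by $A$ range over an interval $L(x)$. Each end of $L(x)$ is either a coordinate of $x$ or, by admissibility, an end of the whole ordering. Thus $L(x)$ is described without reference to $S$ or $j$.

If $A=\{b\}$, the inner sum is $T_b(L(x))-T_W(L(x))$. If $A=\{b,b'\}$, we apply (3.3). The product term makes a contribution satisfying (3.9), and the bracket splits as
$$
[Z_b,Z_{b'}]=[T_b,T_{b'}]-[T_W,T_{b'}]-[T_b-T_W,\rho].
$$
Consequently, on a long admissible gap,
$$
|P_j-P_j'|\le C\bar\delta_j^{\,2}\ell_j^4+\sum_Y\int_{J_j^e}\big|\mathbb E[Y(x)\mid\mathcal F]\big|\,\rho^{\otimes e}(dx). \tag{3.10}
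$$
The sum has at most seven terms. Each $Y(x)$ is zero unless $x$ is increasing, in which case it is one of
$$
(T_b-T_W)(L(x)),\quad [T_b,T_{b'}]_{L(x)},\quad [T_W,T_{b'}]_{L(x)},\quad [T_b-T_W,\rho]_{L(x)}.
$$
We have $e=5$ for the first of these and $e=4$ for the others.

We need two properties of these statistics. First, for fixed $x\in R^e$, each is a function of the ordering of $R$ and two of the sets $B_b,B_{b'},W$, and it changes sign when those two sets are exchanged. Secondly, if $L(x)$ lies in the cell $Q$ then
$$
|Y(x)|\le C\,\delta(Q)\big(\rho(Q)+\delta(Q)\big)^{5-e}. \tag{3.11}
$$
For the brackets, this follows from $[\nu,\nu']=[\nu-\nu',\nu']$ and
$$
|[\nu,\nu']_L|\le2\,|\nu'|(L)\max_{J'\subseteq L}|\nu(J')|.
$$

*Step 4: summing over long gaps.* Insert (3.10) into (3.8). Put $\bar\delta(Q)=\mathbb E[\delta(Q)^6\mid\mathcal F]^{1/6}$. By Hölder's inequality and (3.6), the first term of (3.10) contributes to (3.5) at most
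$$
C\,\mathbb E\sum_j\bar\delta_j^{\,4}\ell_j^2
\le C\sum_Q\mathbb E\big[\bar\delta(Q)^4\rho(Q)^2\big]
\le C\sum_Q\|\delta(Q)\|_6^4\|\rho(Q)\|_6^2
\le Ck^{-3}m^{-2}.
$$

Now fix one of the statistics $Y$, and write $y(x)=\mathbb E[Y(x)\mid\mathcal F]$. Put $w(x)=\rho([x_1,x_e])^{e-6}$ if $x$ is increasing and a single cell contains both $L(x)$ and all the coordinates of $x$. Put $w(x)=0$ otherwise. By the Cauchy–Schwarz inequality, and because $e<6$, every long admissible gap satisfies
$$
\ell_j^{-6}\Big(\int_{J_j^e}|y|\,d\rho^{\otimes e}\Big)^2
\le\ell_j^{e-6}\int_{J_j^e}y^2\,d\rho^{\otimes e}
\le\int_{J_j^e}wy^2\,d\rho^{\otimes e}.
$$
So the contribution of $Y$ to (3.5) is at most $C\,\mathbb E\int wy^2\,d\rho^{\otimes e}$.

The weight $w(x)$ depends only on the ordering of $R\cup I$. For each fixed $x\in R^e$, we may therefore apply Lemma 3.3 to $\sqrt{w(x)}\,Y(x)$. We take
$$
K=R\cup I,\qquad U=S\setminus I,\qquad N=\lfloor n/(4k)\rfloor,
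$$
with $B,B'$ the two sets whose exchange reverses the sign of $Y$. The size condition holds because $3m+k+n/2\le n$. We obtain
$$
\mathbb E\int wy^2\,d\rho^{\otimes e}\le\frac{Ck}n\,\mathbb E\int wY^2\,d\rho^{\otimes e}. \tag{3.12}
$$

Integrating first over the $e-2$ middle coordinates, and using $2e-8\ge0$, we find that $\int_{Q^e}w\,d\rho^{\otimes e}\le\rho(Q)^{2e-6}$. By (3.11) and (3.6), the right-hand side of (3.12) is then at most
$$
\frac{Ck}n\sum_Q\mathbb E\Big[\delta(Q)^2\big(\rho(Q)+\delta(Q)\big)^4\Big]
\le\frac{Ck}n\cdot k\cdot\frac1{km}\cdot\frac1{k^4}.
$$
This too is within (3.4), and the proof is complete. ∎

*Proof of Theorem 3.1.* We begin with (3.2). It is trivial unless $n\ge C_0(2k)^{3/2}$, so assume this. Form $G$ by adding to $H$ an isolated partner $v'$ for each vertex $v$. Let $\tau_v$ be the transposition of $v$ and $v'$, acting on functions of the ordering of $G$, and put $g=\sqrt{\mu_G}$. Since $\tau_v$ is an automorphism of $G^v$, Proposition 3.4 gives, in Euclidean norm,
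$$
\|g-\tau_vg\|\le2h(\mu_G,\mu_{G^v})\le Ck/n.
$$

The $\tau_v$ are commuting self-adjoint involutions, so they can be diagonalized together. If their product $\tau$ acts as $-1$ on a common eigenvector, then so does at least one factor. This gives the inequality of Enflo (1969):
$$
\|g-\tau g\|^2\le\sum_{v\in V(H)}\|g-\tau_vg\|^2\le Ck^3/n^2.
$$
The restriction of $\mu_G$ to $V(H)$ is $\mu_H$. The restriction of $\tau\mu_G$ is the law of the ordering of the partners, which is $\lambda$. This proves (3.2), and with it the upper bound in (3.1).

Every graph with at most $D+1$ vertices has maximum degree at most $D$. So the upper bound for $\Delta_2^*$ follows when $k\le D+1$, and it is trivial for larger $k$.

For the lower bounds it suffices to treat $\Delta_2^*$, since $\Delta_2(n,k)\ge\Delta_2^*(n-1,k)$. Adding isolated vertices shows that $\Delta_2^*(D,k)$ is non-decreasing in $k$. So we may assume that $3\le k\le\max(3,D^{2/3})$.

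Take the matching ordering with $\gamma$ uniform on the diagonal. Here $\beta=1/(4D)$, so that $\beta k^{3/2}\le1$. Let $H$ be the complete bipartite graph with parts of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, and let $\kappa\in\{0,1\}$ be the difference of these sizes. Let $X$ count the consecutive pairs in the ordering which are edges, and put $\bar X=X-\mathbb E_\lambda X$.

Condition on $\mathcal M$, and suppose that it has $j$ edges. The $j$ glued pairs and the $k-2j$ single vertices are ordered uniformly, and each pair is oriented by a fair coin. Give the two parts of $H$ opposite signs. Either end of a glued pair has mean sign zero. So at each of the $k-j-1$ junctions between these objects, the expected product of the two adjacent signs is
$$
\frac{\kappa-(k-2j)}{(k-j)(k-j-1)}.
$$
Hence
$$
\mathbb E[X\mid\mathcal M]=j+\frac{k-j-1}2+\frac{k-2j-\kappa}{2(k-j)}.
$$
Subtract the value at $j=0$, which is $\mathbb E_\lambda X$. Since $k-j\ge2$ and $(k+\kappa)/k\le4/3$,
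$$
\mathbb E[\bar X\mid\mathcal M]=\frac j2\Big(1-\frac{k+\kappa}{k(k-j)}\Big)\ge\frac j6.
$$
As $H$ has at least $2k^2/9$ edges, it follows that $\mathbb E_{\mu_H}\bar X\ge\beta k^2/27$.

Moving one vertex changes $X$ by at most $3$. The bounded differences inequality (McDiarmid, 1989), applied to independent uniform positions, gives $\lambda(|\bar X|\ge t)\le2e^{-2t^2/(9k)}$. Thus $\mathbb E_\lambda\bar X^4\le Ck^2$.

The matching ordering can be obtained from a uniform ordering by moving $|\mathcal M|$ vertices. The $i$th factorial moment of $|\mathcal M|$ is at most $(\beta k^2)^i\le k^{i/2}$. So $\mathbb E_{\mu_H}\bar X^4\le Ck^2$ as well. Two applications of the Cauchy–Schwarz inequality now give
$$
\begin{aligned}
(\mathbb E_{\mu_H}\bar X)^2
&\le2d(\mu_H,\lambda)\sum\bar X^2|\mu_H-\lambda|\\
&\le2d(\mu_H,\lambda)\,h(\mu_H,\lambda)\Big(\sum\bar X^4\big(\sqrt{\mu_H}+\sqrt\lambda\big)^2\Big)^{1/2}\\
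&\le Ck\,d(\mu_H,\lambda)\,h(\mu_H,\lambda).
\end{aligned}
$$
By (3.2) with $n=D+1$, we have $h(\mu_H,\lambda)\le C\beta k^{3/2}$. Therefore $d(\mu_H,\lambda)\ge c\beta k^{3/2}$, as required. ∎

**Remark 3.5.** Fix $t\ge3$. If $H$ has no clique of size $t$, then neither has any auxiliary graph in the proof of the upper bound. The lower bound is attained on a bipartite graph. So Theorem 3.1 also holds, with the same constants, for the class of $K_t$-free graphs.

Our argument does not identify the constant in (3.1).

**Problem 3.6.** *For fixed $k\ge3$, does $n\Delta_2(n,k)$ converge as $n\to\infty$, and if so to what?*

## 4. Ordering hypergraphs

In an $r$-uniform hypergraph, any $r-1$ blown-up vertices together span no edge. This removes the terms of degree less than $r$ from an expansion like that of Section 3. Constants in this section may depend on $k$ and $r$.

**Theorem 4.1.** *For $2\le r<k\le n$ and $D\ge1$,*
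$$
\Delta_r^*(D,k)\ge\frac{4^{-r}}{(r+1)D},\qquad
\frac{4^{-r}}{(r+1)\,n^{r-1}}\le\Delta_r(n,k)\le\frac{C(k,r)}{n^{r/2}}.
$$

The two lower bounds are those conjectured by Angel, Kechris and Lyons. The upper bound improves (2.1) by a factor of $\sqrt{n\log n}$.

*Proof.* Let $\psi$ equal $-1$ on $[0,\frac12)$ and $1$ on $[\frac12,1]$. Take the matching ordering for which $\gamma$ has density $1+\prod_{i=1}^r\psi(x_i)$. Let $H$ consist of one edge and $k-r$ isolated vertices. The probability that a given isolated vertex lies above the whole edge is
$$
\frac1{r+1}+\beta\int_0^1\Big(\int_0^t\psi\Big)^rdt=\frac1{r+1}+\frac{\beta(-2)^{-r}}{r+1}. \tag{4.1}
$$
This gives the first lower bound. The second follows on taking $D=n^{r-1}$.

For the upper bound we may assume that $n\ge2k+1$. Let $m$ be the largest power of $2$ with $(2k+1)m\le n$. Label the vertices of $H$ as $1,\dots,k$ in any way. It suffices to show that
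$$
\mu_H(1\lhd\cdots\lhd k)=\frac1{k!}+O(m^{-r/2}).
$$

Blow up each vertex $i$ to a set $B_i$ of size $m$. Add sets of isolated vertices $W_1,\dots,W_k$, each of size $m$, and a set $I$ of $m-1$ isolated vertices. Put $Z_i=T_{B_i}-T_{W_i}$. Then
$$
\mu_H(1\lhd\cdots\lhd k)=\sum_{A\subseteq\{1,\dots,k\}}\mathbb E[\Lambda^A],
$$
where $\Lambda^A$ is $\Lambda$ over the whole ordering, with $i$th argument $Z_i$ for $i\in A$ and $T_{W_i}$ otherwise. The empty set contributes $1/k!$.

Suppose that $0<|A|<r$. The vertices on which $\Lambda^A$ depends span no edge. Exchanging $B_i$ with $W_i$, for one $i\in A$, preserves the law of their ordering and reverses the sign of $\Lambda^A$. So $\mathbb E[\Lambda^A]=0$.

Suppose that $|A|=r$. Every permutation of $A$ is an automorphism of $H[A]$. So we may average over the $r!$ ways of placing the measures $Z_i$, $i\in A$, in the slots indexed by $A$. Fix the other $k-r$ variables, which cut the ordering into intervals. The $Z_i$ have disjoint supports, so summing over all orders of those placed in one interval gives the product of their masses on that interval. By Hölder's inequality and Lemma 3.2 with $q=1$,
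$$
|\mathbb E[\Lambda^A]|\le\mathbb E\prod_{i\in A}\max_J|Z_i(J)|\le Cm^{-r/2}.
$$

Finally, suppose that $|A|>r$. Here we use the dyadic argument familiar from Young integration (Young, 1936). The set $I$ cuts the ordering into $m$ cells. Repeated bisection of the list of cells produces fewer than $2m$ *dyadic intervals*. Write $\ell(J)$ for the number of cells in such an interval $J$.

Fix $\epsilon>0$. By Lemma 3.2 with $q=m$ and $p$ large, there is an event of probability $1-O(m^{-r})$ on which, for every $i$ and every dyadic $J$,
$$
(T_{B_i}+T_{W_i})(J)\le m^{\epsilon-1}\ell(J),\qquad |Z_i(J)|\le m^{\epsilon-1}\ell(J)^{1/2}. \tag{4.2}
$$
Fix $\alpha\in(\frac12,1)$. Give each $Z_i$ weight $\alpha$ and each $T_{W_i}$ weight $1$. We claim that, on the event (4.2), any string of $s\le k$ such measures with total weight $\omega$ satisfies
$$
|\Lambda_J(\nu_1,\dots,\nu_s)|\le Cm^{s(\epsilon-1)}\ell(J)^\omega \tag{4.3}
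$$
for all dyadic $J$.

This is immediate if $s=1$ or $\ell(J)=1$. If $J$ has halves $J'$ and $J''$, we have the identity of Chen (1957),
$$
\Lambda_J(\nu_1,\dots,\nu_s)=\sum_{i=0}^s\Lambda_{J'}(\nu_1,\dots,\nu_i)\,\Lambda_{J''}(\nu_{i+1},\dots,\nu_s),
$$
in which an empty string has value $1$. Let $f(\ell)$ be the largest value of the left-hand side of (4.3) with $\ell(J)=\ell$. Induction on $s$ gives
$$
f(\ell)\le2f(\ell/2)+Cm^{s(\epsilon-1)}\ell^\omega.
$$
For $s\ge2$ we have $\omega\ge2\alpha>1$, so iterating this inequality proves (4.3).

Since $|\Lambda^A|\le2^k$ always, it follows that
$$
\mathbb E|\Lambda^A|\le Cm^{k\epsilon-(1-\alpha)(r+1)}+Cm^{-r}.
$$
This is $O(m^{-r/2})$ if $\alpha$ is close enough to $\frac12$ and $\epsilon$ is small enough. ∎

For $r\ge3$ we have not determined the exponent. We can show, however, that it is exactly $r/2$ once a very small failure of consistency is permitted. Call a family $(\mu_G)$ *$\eta$-consistent* if each equality of laws in Definition 2.1 holds up to total variation distance $\eta$.

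**Proposition 4.2.** *Fix $2\le r<k$, and consider the hypergraphs with at most $n$ vertices. Every $\eta$-consistent family satisfies*
$$
d(\mu_H,\lambda)\le C(n^{-r/2}+\eta)
$$
*for all $H$ with $k$ vertices. Conversely, for large $n$ there is an $e^{-c(\log n)^2}$-consistent family, and an $H$ with $k$ vertices, for which*
$$
d(\mu_H,\lambda)\ge c\,n^{-r/2}(\log n)^{-r}.
$$

*Proof.* Averaging over permutations shows that, in an $\eta$-consistent family, the ordering of a set containing no edge is within $2\eta$ of uniform. The proof of the upper bound in Theorem 4.1 invokes consistency a number of times which depends only on $k$; in particular, (4.2) needs it once for each set $B_i\cup W_i\cup I$. Each invocation concerns the expectation of a variable bounded by $2^k$. The total additional error is therefore $O(\eta)$.

For the converse, put
$$
\theta=n^{-r/2}(\log n)^{-r},\qquad X_G=\sum_{e\in E(G)}\prod_{v\in e}\psi(x_v).
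$$
The signed densities $1+\theta X_G$ on $[0,1]^{V(G)}$ are exactly consistent, because $\int_0^1\psi=0$.

The variable $X_G$ is a polynomial of degree $r$ in independent fair signs, with $\|X_G\|_2\le n^{r/2}$. The inequality of Bonami (1970) gives $\|X_G\|_p\le p^{r/2}\|X_G\|_2$ for $p\ge2$. Taking $p=(\log n)^2/4$, we find that
$$
\int(1+\theta X_G)_-\le\int|\theta X_G|^p\le2^{-rp}.
$$
Draw the positions from the normalized positive part of $1+\theta X_G$, and order the vertices by position. This family is $e^{-c(\log n)^2}$-consistent. The calculation (4.1), with $\theta$ in place of $\beta$, gives the stated distance from uniformity. ∎

Any improvement of the exponent $r/2$ in Theorem 4.1 must therefore distinguish exact consistency from consistency with an error smaller than every power of $n$. This leaves one part of the original question open.

**Problem 4.3.** *For fixed $k>r\ge3$, is $\Delta_r(n,k)$ of order $n^{-(r-1)}$?*
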